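\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dee}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title[Multiplicative functions with small partial sums]{A short proof of the structure theorem for multiplicative functions with small partial sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koukoulopoulos and Soundararajan showed that if a multiplicative function $f$ satisfies $|\Lambda_f|\le D\Lambda$ and has partial sums $O(x/(\log x)^A)$ with $A>D+2$, then $f(p)$ equals $-p^{i\gamma_1}-\cdots-p^{i\gamma_m}$ on average, for some $m\le D$. We give a short proof of their theorem, which also covers Sachpazis's range $A>D+1$. A single convolution with Fej\'er's kernel yields both the bound $m\le D$ and the asymptotic formula. The only arithmetic input is the prime number theorem.
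\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a multiplicative function, write $s=\sigma+it$, and define $L$ and $\Lambda_f$ by
\[
L(s)=\sum_{n=1}^\infty\frac{f(n)}{n^s},\qquad -\frac{L'}{L}(s)=\sum_{n=1}^\infty\frac{\Lambda_f(n)}{n^s}.
\]
We fix a positive integer $D$ and assume that
\begin{equation}\label{bounded}
|\Lambda_f(n)|\le D\Lambda(n)\qquad(n\ge1).
\end{equation}
If $f(p)$ has average value $v$ in a strong enough sense, then the Landau--Selberg--Delange method \cite{Selberg,Delange} evaluates the partial sums of $f$. For $v=0,-1,\dots,-D$ the main terms vanish, and one is left with
\begin{equation}\label{small}
S(x):=\sum_{n\le x}f(n)\ll\frac{x}{(\log x)^A}\qquad(x\ge2)
\end{equation}
for every $A$.

The converse question is what \eqref{small}, for one value of $A$, says about $f(p)$. Koukoulopoulos \cite{K13} answered it for $D=1$ and $A>2$. Koukoulopoulos and Soundararajan \cite[Theorem 1]{KS} then proved the theorem below for all $D$ and $A>D+2$. Using sieve methods, Sachpazis \cite{Sach} reached the range $A>D+1$ in \eqref{limit}. See \cite{K26} for an account of these results, and for a version with logarithmic averages that is uniform in $f$. Our purpose is to give a simpler proof.

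\begin{mainthm}\label{main}
Let $A>D+1$, and suppose that the multiplicative function $f$ satisfies \eqref{bounded} and \eqref{small}. Then exactly one multiset $\Gamma$ of at most $D$ real numbers has the property that
\begin{equation}\label{bound}
\Big|\sum_{p\le x}\Big(f(p)+\sum_{\gamma\in\Gamma,\ |\gamma|\le T}p^{i\gamma}\Big)\log p\Big|
\le C_1\frac{x}{\sqrt{\log x}}+C_2\frac{x}{\sqrt T}\qquad(x,T\ge2),
\end{equation}
with $C_1=C_1(f,T)$ and with $C_2$ independent of $f$, $x$ and $T$. One may take $C_2=D$. Moreover,
\begin{equation}\label{limit}
\lim_{x\to\infty}\frac1x\sum_{p\le x}\Big(f(p)+\sum_{\gamma\in\Gamma}p^{i\gamma}\Big)\log p=0.
\end{equation}
\end{mainthm}

In \cite{KS}, where $D$ is fixed, $C_2$ is called absolute. Its dependence on $D$ cannot be removed: if $L(s)=\zeta(s-3i)^{-D}$ and $T=2$, then the left side of \eqref{bound} is asymptotic to $Dx/\sqrt{10}$. It is also remarked in \cite{KS} that, for $A>D+2$, the constant $C_1$ can be computed from the behaviour of $L$ near $[1-iT,1+iT]$. We obtain such a constant in Section \ref{sec:explicit}, which is not needed for Theorem \ref{main}.

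The multiset $\Gamma$ lists the ordinates of the zeros of $L$ on the line $\sigma=1$. The proof in \cite{KS} counts these zeros using high moments of a trigonometric polynomial, and removes them by the hyperbola method. It treats a zero of multiplicity $D$ separately. It controls large $|t|$ by an iteration, which rests on mean values of $L^{(j)}/L$ and a Brun--Titchmarsh inequality for generalized von Mangoldt functions. We need none of these steps. Our kernel has compactly supported Fourier transform, so large $|t|$ never occur. We also count the zeros \emph{after} proving a smoothed explicit formula. At suitable scales all the zeros contribute to that formula with the same sign, and then \eqref{bounded} leaves room for only $D$ of them.

The tools are classical. The bound for the multiplicity of a single zero in Lemma \ref{lem:local} follows the argument of \cite[Lemma 4.1]{KS}. Lemma \ref{lem:fejer} follows the Fej\'er kernel proof of the Wiener--Ikehara theorem (see Bochner \cite{Bochner}), in the form with several poles used by Ingham \cite{Ingham} to prove oscillation theorems. Ingham's argument also uses the recurrence of the resulting trigonometric polynomial. Our count of the zeros is an instance of the familiar principle that if a bounded function has non-negative Fourier coefficients, then their sum is at most its supremum norm. The contribution of this note is to show that these devices suffice.

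\section{The function $E(u)$}

We use the prime number theorem in the form $\psi(x)=x+O(x/\log 2x)$ for $x\ge1$, where $\psi(x)=\sum_{n\le x}\Lambda(n)$; see \cite[Theorem 6.9]{MV}. From now on $f$ is as in Theorem \ref{main}. Implied constants may depend on $f$, $A$, $D$ and $T$, unless a subscript restricts the dependence.

For $\sigma>1$, condition \eqref{bounded} makes the series for $\log L(s)$, and hence that for $L(s)$, converge absolutely. It also gives
\begin{equation}\label{lower}
|L(s)|=\exp\Big(\Re\sum_{n\ge2}\frac{\Lambda_f(n)}{n^s\log n}\Big)\ge\zeta(\sigma)^{-D}\ge\Big(\frac{\sigma-1}{\sigma}\Big)^D.
\end{equation}
Put
\[
E(u)=e^{-u}\sum_{n\le e^u}\Lambda_f(n)\qquad(u\in\R).
\]
By \eqref{bounded} and the prime number theorem we have $E(u)\ll_D1$, and for $u\ge1$ and $|h|\le1$,
\begin{equation}\label{increment}
|e^hE(u+h)-E(u)|\le De^{-u}|\psi(e^{u+h})-\psi(e^u)|=D|e^h-1|+O_D(1/u).
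\end{equation}

Lemma \ref{lem:local} will show that $L$ extends continuously to $\sigma\ge1$, and that its zeros on the line $\sigma=1$ are isolated and have well-defined multiplicities. Let $\Gamma$ be the multiset of their ordinates. Theorem \ref{main} will follow quickly from the next statement.

\begin{prop}\label{prop}
{\rm(a)} The multiset $\Gamma$ has at most $D$ elements.

{\rm(b)} As $u\to\infty$, we have
\[
E(u)=-\sum_{\gamma\in\Gamma}\frac{e^{i\gamma u}}{1+i\gamma}+o(1).
\]
\end{prop}

\section{Two lemmas}

The first lemma describes $L'/L$ near the line $\sigma=1$. Set $\delta=\frac12\min\{1,A-D-1\}$.

\begin{lem}\label{lem:local}
The functions $L,L',\dots,L^{(D)}$ extend continuously to $\sigma\ge1$. For each $\rho$ with $\Re\rho=1$ there is a least integer $m\in[0,D]$ with $L^{(m)}(\rho)\ne0$, called the multiplicity of $\rho$. If $\sigma\ge1$ and $s\ne\rho$ is close enough to $\rho$, then $L(s)\ne0$ and
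\[
\frac{L'}{L}(s)=\frac{m}{s-\rho}+O(|s-\rho|^{\delta-1}),
\]
where the implied constant may also depend on $\rho$.
\end{lem}

\begin{proof}
For $\sigma>1$, partial summation gives
\begin{equation}\label{mellin}
\Big(\frac{L(s)}{s}\Big)^{(j)}=\int_1^\infty S(x)(-\log x)^jx^{-s-1}\dee x.
\end{equation}
By \eqref{small}, the integral $\int_1^\infty|S(x)|(1+\log x)^{D+\delta}x^{-2}\dee x$ is finite. Also,
\[
|x^{-s}-x^{-s'}|\le2x^{-1}(|s-s'|\log x)^\delta\qquad(x\ge1,\ \Re s\ge1,\ \Re s'\ge1).
\]
Hence $L,\dots,L^{(D)}$ extend to $\sigma\ge1$ and are locally H\"older continuous there, with exponent $\delta$.

Let $m$ be the largest integer in $[0,D]$ such that $L^{(j)}(\rho)=0$ for all $j<m$, and put $c=L^{(m)}(\rho)/m!$. For $\Re z\ge0$ and $|z|\le1$ we have $L^{(m)}(\rho+z)=m!\,c+O(|z|^\delta)$. Repeated integration along the segment from $0$ to $z$ gives
\begin{equation}\label{taylor}
L(\rho+z)=cz^m+O(|z|^{m+\delta}),\qquad zL'(\rho+z)=mcz^m+O(|z|^{m+\delta}).
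\end{equation}
(When $m=0$, the second estimate holds because $L'$ is locally bounded.) If $c$ were $0$, then maximality would force $m=D$, and the first estimate would contradict \eqref{lower} as $z\to0^+$. So $c\ne0$, and the lemma follows on dividing the second estimate by the first.
\end{proof}

Let $T\ge2$. By Lemma \ref{lem:local} and compactness, the multiset $\Gamma_T=\{\gamma\in\Gamma:|\gamma|\le T\}$ is finite. We may therefore define the bounded functions
\[
P_T(u)=\sum_{\gamma\in\Gamma_T}\frac{e^{i\gamma u}}{1+i\gamma},\qquad R_T(u)=E(u)+P_T(u).
\]
We write $*$ for convolution on $\R$, and we smooth with Fej\'er's kernel
\begin{equation}\label{kernel}
K_T(v)=\frac1{2\pi}\int_{-T}^T\Big(1-\frac{|t|}T\Big)e^{itv}\dee t=\frac{1-\cos Tv}{\pi Tv^2}.
\end{equation}
This is a probability density, and
\begin{equation}\label{kernel2}
\int_\R K_T(v)e^{-itv}\dee v=1-\frac{|t|}T\quad(|t|\le T),\qquad
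\int_\R|v|^{1/2}K_T(v)\dee v=\frac{\kappa}{\sqrt T}
\end{equation}
for an absolute constant $\kappa$, by Fourier inversion and by scaling, respectively. The second lemma is our smoothed explicit formula.

\begin{lem}\label{lem:fejer}
For each fixed $T\ge2$, we have $(R_T*K_T)(u)\to0$ as $u\to\infty$.
\end{lem}

\begin{proof}
Write $\rho=1+i\gamma$. For $\sigma>1$, termwise integration gives
\begin{equation}\label{G}
G(s):=\int_0^\infty R_T(v)e^{-(s-1)v}\dee v
=\frac1s\bigg(-\frac{L'}{L}(s)+\sum_{\gamma\in\Gamma_T}\Big(\frac1{s-\rho}+\frac1\rho\Big)\bigg).
\end{equation}
By \eqref{lower} and Lemma \ref{lem:local}, the function $G$ extends continuously to the rectangle $1\le\sigma\le2$, $|t|\le T$ with the zeros $\rho$ removed, and there
\[
G(\sigma+it)\ll1+\sum_{\gamma\in\Gamma_T}|t-\gamma|^{\delta-1}.
\]
This majorant is independent of $\sigma$ and integrable over $[-T,T]$. For $\eps>0$, formula \eqref{kernel} and Fubini's theorem give
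\begin{equation}\label{identity}
\int_0^\infty R_T(v)e^{-\eps v}K_T(u-v)\dee v
=\frac1{2\pi}\int_{-T}^T\Big(1-\frac{|t|}T\Big)G(1+\eps+it)e^{itu}\dee t.
\end{equation}
By dominated convergence on both sides, this also holds for $\eps=0$. The right side then tends to $0$ as $u\to\infty$, by the Riemann--Lebesgue lemma. The left side is $(R_T*K_T)(u)+O(1/u)$, since $\int_u^\infty K_T(v)\dee v\le1/u$.
\end{proof}

\section{Proof of Proposition \ref{prop}}

Both parts come from comparing Lemma \ref{lem:fejer} with \eqref{increment}.

\begin{proof}[Proof of part {\rm(a)}]
Fix $T\ge2$ and $0<h\le1$. By \eqref{kernel2} and Lemma \ref{lem:fejer},
\[
Q(u):=\sum_{\gamma\in\Gamma_T}\Big(1-\frac{|\gamma|}T\Big)\frac{e^{i\gamma u}}{1+i\gamma}
=(P_T*K_T)(u)=-(E*K_T)(u)+o(1).
\]
Convolving a bounded function with a probability density does not increase the upper limit of its modulus at $+\infty$. Thus \eqref{increment} implies that
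\[
\limsup_{u\to\infty}|e^hQ(u+h)-Q(u)|\le D(e^h-1).
\]
Dirichlet's approximation theorem provides a sequence $u\to\infty$ along which $e^{i\gamma u}\to1$ for every $\gamma\in\Gamma_T$. Hence $|e^hQ(h)-Q(0)|\le D(e^h-1)$. Dividing by $h$ and letting $h\to0^+$, we obtain
\[
\sum_{\gamma\in\Gamma_T}\Big(1-\frac{|\gamma|}T\Big)=Q(0)+Q'(0)\le D.
\]
The terms are non-negative, and each tends to $1$ as $T\to\infty$. So $\Gamma$ has at most $D$ elements.
\end{proof}

\begin{proof}[Proof of part {\rm(b)}]
By part (a), both $|P_T|$ and $|P_T'|$ are at most $D$. Therefore, for $u\ge1$ and all real $h$,
\[
R_T(u+h)-R_T(u)\ll_D|h|^{1/2}+1/u.
\]
Indeed, for $|h|\le1$ this follows from \eqref{increment} and the bound $(e^h-1)E(u+h)\ll_D|h|$, and for $|h|>1$ it holds because $R_T\ll_D1$. Averaging against $K_T(-h)$ and using \eqref{kernel2}, we get
\begin{equation}\label{unsmooth}
R_T(u)=(R_T*K_T)(u)+O_D\Big(\frac1{\sqrt T}+\frac1u\Big)\qquad(u\ge1).
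\end{equation}
Lemma \ref{lem:fejer} now gives $\limsup_{u\to\infty}|R_T(u)|\ll_D1/\sqrt T$. For all large $T$ we have $\Gamma_T=\Gamma$, so that $R_T$ no longer depends on $T$. Letting $T\to\infty$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $\Delta_T(x)$ be the sum over $p\le x$ in \eqref{bound}. We have $\Lambda_f(p)=f(p)\log p$, and the higher prime powers contribute $O_D(\sqrt x)$ to $\sum_{n\le x}\Lambda_f(n)$. The prime number theorem and partial summation give
\begin{equation}\label{twist}
\sum_{p\le x}p^{i\gamma}\log p=\frac{x^{1+i\gamma}}{1+i\gamma}+O\Big(\frac{(1+|\gamma|)x}{\log x}\Big)\qquad(x\ge2,\ \gamma\in\R),
\end{equation}
with an absolute implied constant. Consequently,
\begin{equation}\label{Delta}
\Delta_T(x)=xR_T(\log x)+O_D(Tx/\log x),
\end{equation}
and Proposition \ref{prop} yields
\[
\limsup_{x\to\infty}\frac{|\Delta_T(x)|}x\le\sum_{\gamma\in\Gamma,\ |\gamma|>T}\frac1{|1+i\gamma|}\le\frac DT<\frac D{\sqrt T}.
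\]
For large $T$ the sum over $\gamma$ is empty, which proves \eqref{limit}. For any $T\ge2$, we obtain a number $x_0=x_0(f,T)\ge2$ such that $|\Delta_T(x)|\le Dx/\sqrt T$ when $x\ge x_0$. When $2\le x<x_0$, we use the trivial bound $|\Delta_T(x)|\le2D\sum_{p\le x}\log p\le4Dx$. Thus \eqref{bound} holds with $C_1=4D\sqrt{\log x_0}$ and $C_2=D$.

For uniqueness, suppose that a finite multiset $\Gamma'$ satisfies \eqref{bound} with some constants $C_1(f,T)$ and $C_2$. Letting $x\to\infty$ and then $T\to\infty$ shows that $\Gamma'$ satisfies \eqref{limit}. By \eqref{twist}, this means that $E(u)=-\sum_{\gamma\in\Gamma'}e^{i\gamma u}/(1+i\gamma)+o(1)$. The multiplicity in $\Gamma'$ of any real number $\gamma$ is therefore
\[
-(1+i\gamma)\lim_{U\to\infty}\frac1U\int_0^UE(u)e^{-i\gamma u}\dee u,
\]
which is determined by $f$. Hence $\Gamma'=\Gamma$. \qed

\section{An explicit value of $C_1$}\label{sec:explicit}

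When $A>D+2$, an integration by parts can replace the Riemann--Lebesgue lemma. With $G$ as in \eqref{G}, put
\[
B=\sup_{0<\eps\le1}\ \eps^{1/4}\int_{-T}^T\big(|G(1+\eps+it)|+|G'(1+\eps+it)|\big)\dee t.
\]

\begin{prop}
If $A>D+2$, then $B$ is finite, and \eqref{bound} holds with $C_1\ll_DB+T$ and $C_2\ll_D1$.
\end{prop}

\begin{proof}
By \eqref{mellin}, $L^{(D+1)}$ is now also continuous in $\sigma\ge1$. The argument for \eqref{taylor} gives
\[
z^jL^{(j)}(\rho+z)=j!\binom mj cz^m+O(|z|^{m+1})\qquad(j=0,1,2),
\]
where for $j>m$ we use only that $L^{(j)}$ is locally bounded. It follows that $(L'/L)(\rho+z)=m/z+O(1)$ and $(L'/L)'(\rho+z)=-m/z^2+O(1/|z|)$ for small $z$. Hence $|G(s)|+|G'(s)|\ll1+\sum_{\gamma\in\Gamma_T}|s-1-i\gamma|^{-1}$ for $1<\sigma\le2$ and $|t|\le T$. The integral in the definition of $B$ is thus $O(\log(2/\eps))$, and $B$ is finite.

Now let $u\ge1$, and take $\eps=u^{-2}$ in \eqref{identity}. The weight $1-|t|/T$ vanishes at $\pm T$, so one integration by parts bounds the right side by $B\eps^{-1/4}/u=B/\sqrt u$. On the left side,
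\[
0\le1-e^{-\eps v}\le\sqrt{\eps v}\le\frac{\sqrt u+|u-v|^{1/2}}{u},
\]
so by \eqref{kernel2} the factor $e^{-\eps v}$ may be dropped at a cost of $O_D(1/\sqrt u)$. Adding the range $v<0$ costs $O_D(1/u)$. From \eqref{unsmooth} we conclude that
\[
R_T(u)\ll_D\frac{B+1}{\sqrt u}+\frac1{\sqrt T}.
\]
This holds trivially for $0<u<1$ as well, and the proposition follows from \eqref{Delta}.
\end{proof}

\end{document}
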